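\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}
\usepackage[capitalize]{cleveref}
\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\title{Hierarchical Borders and Better Approximations\\ for Submodular Interval Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In submodular interval scheduling, we select disjoint intervals so as to maximize a monotone submodular reward. To our knowledge, the best published approximation ratio is $1/4$, and the only known barrier is the bound $1-1/e$ inherited from the cardinality constraint. We show that neither is the right answer.

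We give a randomized polynomial-time $0.43$-approximation. It partitions time by a hierarchy of borders, building on the method of Compton, Mitrovi\'c, and Rubinfeld for additive rewards, and then applies a new rounding scheme to the resulting forest of blocks. When any two intervals are nested or disjoint, the ratio improves to $1/2-\eps$.

We also prove that no algorithm making polynomially many value queries achieves ratio $0.553$, even for nested intervals. Thus submodular maximization is strictly harder under an interval constraint than under a matroid constraint.
\end{abstract}

\section{Introduction}

In interval scheduling, every job occupies a fixed range of time, and a machine can process a set of jobs only if their ranges are disjoint. If each job carries its own reward, a textbook dynamic program finds the best schedule. Rewards are often not additive, however. Two observations by a telescope may reveal much of the same information, and two broadcasts may reach much of the same audience. Such diminishing returns are modeled by a monotone submodular function of the set of scheduled jobs. The resulting task is \emph{submodular interval scheduling}, also known as submodular independent set in interval graphs.

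For matroids, passing from additive to monotone submodular rewards costs exactly a factor of $1-1/e$~\cite{CCPV,NW,Feige}. Intervals also admit exact linear optimization and an integral linear program, so one might expect the same cost. Yet the known guarantee is only $1/4$. It was obtained through contention resolution~\cite{FNS,Feldman}, and a decade later Chekuri and Quanrud~\cite{CQ} reached the same constant with a primal-dual algorithm. This leaves a basic question:
\begin{center}
\emph{Can the ratio $1/4$ be improved, and can it be improved all the way to $1-1/e$?}
\end{center}
We show that the answer to the first part is yes and the answer to the second is no. The optimal ratio lies between $0.43$ and $0.553$. We do not determine its exact value.

\subsection{Computation Model}
The jobs are listed explicitly. The reward function is accessed through a \emph{value oracle}, which returns the reward of any set of jobs, feasible or not. A randomized algorithm is an $\alpha$-approximation if it always outputs a feasible schedule and its expected reward is at least $\alpha$ times the optimum. Our algorithms sample from distributions defined by exponentials and logarithms, and we count each such real operation as one step.

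\subsection{Our Results}
We begin in \cref{sec:nested} with instances in which any two jobs are nested or disjoint. These come with a natural hierarchy, which lets us present the rounding scheme in its simplest form.

\begin{restatable}[Nested jobs]{theorem}{thmnested}\label{thm:nested}
Let $\cJ$ be a set of $n$ jobs, any two of which are nested or disjoint. For every $\eps>0$, there is a randomized $(1/2-\eps)$-approximation for submodular interval scheduling on $\cJ$ that runs in time $\mathrm{poly}(n,1/\eps)$.
\end{restatable}

Our main result, proved in \cref{sec:general}, makes no assumption on the jobs.

\begin{restatable}[Arbitrary jobs]{theorem}{thmgeneral}\label{thm:general}
There is a randomized polynomial-time $0.43$-approximation for submodular interval scheduling.
\end{restatable}

The exponent of the running time is a very large constant, which we have not tried to optimize. In \cref{sec:lower} we complement these algorithms with an unconditional lower bound. Recall that $1-1/e\approx0.632$.

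\begin{restatable}[Lower bound]{theorem}{thmlower}\label{thm:lower}
There is a constant $c_0>0$ such that no algorithm making at most $2^{c_0n^{1/30}}$ value queries on instances with $n$ jobs is a $0.553$-approximation for submodular interval scheduling. This holds even if any two jobs are nested or disjoint.
\end{restatable}

\subsubsection{Implications in Other Settings}
\paragraph{Several options per job and unrelated machines.}
Suppose each job has an explicit list of options, each consisting of a machine and an interval, and the reward is a monotone submodular function $g$ of the set of processed jobs. Place the time axes of the machines side by side, and let the reward of a set of options be $g$ of the jobs that own them. This reward is monotone submodular, and repeated copies of a job can be dropped at no loss. Hence \cref{thm:general} gives a $0.43$-approximation here as well.

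\subsection{Related Work}
The closest results are those of Feldman, Naor, and Schwartz~\cite{FNS,Feldman} and of Chekuri and Quanrud~\cite{CQ}. The former round the multilinear relaxation in the contention resolution framework of~\cite{CVZ}. The latter treat a larger family that includes chordal graphs, and also give deterministic algorithms. We are not aware of a published guarantee above $1/4$ for intervals. On the negative side, a cardinality constraint $k$ can be expressed by $k$ disjoint time slots, each offering a copy of every element. This gives the barrier $1-1/e$~\cite{NW,Feige}.

For additive rewards, Henzinger, Neumann, and Wiese~\cite{HNW} and Compton, Mitrovi\'c, and Rubinfeld~\cite{CMR} developed hierarchical partitions of time in order to maintain near-optimal schedules under updates. They do not consider submodular rewards. Our decomposition builds on~\cite{CMR}; see \cref{sec:compare}.

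\paragraph{Other related work.}
In job interval selection, a job has several intervals and earns its reward once. This special case of our problem has a $1/2$-approximation~\cite{BGNS,BD}. Chuzhoy, Ostrovsky, and Rabani~\cite{COR} obtained $1-1/e-\eps$ for unit rewards by a configuration LP over blocks of time, and~\cite{BNO} extended this to bounded rewards. For recent progress on unit rewards with time windows, see~\cite{AGTW,CKK}. Our problem is also a special case of finding a path of maximum submodular reward in a directed graph, for which~\cite{CP} gives a logarithmic approximation in quasi-polynomial time.

\section{Overview of Our Techniques}
The difficulty is that one long job can conflict with many short ones. If a fractional solution mostly uses the long job, then rounding it affects all the short jobs together. A relaxation that treats them as independent can greatly overestimate their contribution.

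\subsection{Nested Jobs -- Offers and Shields (\cref{sec:nested})}
We arrange time in a forest of blocks and let every block draw a small schedule independently. A block may \emph{offer} its draw to the output, in which case it also \emph{shields} the conflicting blocks below it and keeps them out. A block may also shield without offering. This is wasteful, but it is useful in the analysis.

We interpolate from a state with many shields and no offers to a state in which essentially every shield comes with an offer. The expected reward $G$ grows for two reasons: offers appear and shields disappear. These two effects match the two kinds of terms in an upper bound on the optimum. To bound the reward of a schedule, we walk down the forest, pay for removing the shields in our way, and then pay the marginal rewards of its jobs. The bound is an affine function of the schedule, and its expectation at the current fractional solution is at most about $G+G'$. Online linear optimization then finds a fractional solution that rounds well.

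\subsection{Arbitrary Jobs -- Partitioning Over Time (\cref{sec:general})}
Arbitrary jobs come with no forest, so we create one by drawing borders and discarding the jobs that cross them. For additive rewards, the cost of a border is charged to nearby jobs of similar or larger weight. A submodular function supplies no weights. We therefore let a linear program guess the order of magnitude of each job's contribution to the optimum, and we draw borders at quantiles of its solution. This yields one level of blocks per order of magnitude. Each block has constant fractional mass at its own level, and almost every heavier job either contains it or misses it.

\subsection{Compounding a Symmetry Gap (\cref{sec:lower})}
Our hard instance is a tree. At each node, the optimum covers a hidden half of the children with long jobs and descends into the other half. An algorithm cannot find the hidden half. It thus loses reward at this node on top of what it has already lost inside the children. It cannot compensate by descending everywhere, because it would then give up the long jobs. Repeating this step drives the ratio below $1-1/e$.

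\subsection{Comparison with Prior Work}\label{sec:compare}
From~\cite{CMR} we take the idea of placing borders at quantiles, separately for each weight class, and charging the jobs they destroy to the mass between them, so that each region has a solution of constant size. Gaps between weight classes come from standard shifting~\cite{HM}, and configuration variables for blocks come from~\cite{COR}. The exponential weighting of our interpolation appears in continuous greedy and non-oblivious methods~\cite{CCPV,FW}, and was combined with online gradient methods in~\cite{ZDCHY}. The two gadgets in our lower bound follow the hidden-set and symmetry-gap constructions of~\cite{MSV,SF,Vondrak}. The new ingredients are the shields and their upper bound, borders for unknown weights, and the recursion that compounds the gap.

\section{Problem Setup}\label{sec:setup}
We are given a set $\cJ$ of $n$ jobs, each a nonempty half-open interval. Distinct jobs may occupy the same interval. Only the order of the endpoints matters, so we assume that they are integers in $[0,2n]$. A \emph{schedule} is a set of pairwise disjoint jobs. The reward $f:2^{\cJ}\to\mathbb{R}_{\ge0}$ is monotone and submodular, with $f(\emptyset)=0$. We fix an optimal schedule $O^*$ and assume $\OPT=f(O^*)>0$.

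Write $f(A\mid B)=f(A\cup B)-f(B)$. This quantity is nonincreasing in $B$ and subadditive in $A$. Moreover, for all $A,B,B'$,
\begin{equation}\label{eq:switch}
f(A\mid B)\le f(A\cup B'\mid B)\le f(B'\mid B)+f(A\mid B').
\end{equation}

Both algorithms use the following reduction.

\begin{lemma}\label{lem:regret}
Let $P\subseteq[0,1]^d$ be an explicitly given polytope and let $z^*\in P$ be unknown. Suppose a randomized procedure maps any $z\in P$ to a schedule $S_z$ and an affine function $\varphi$, whose linear coefficients are at most $B$ in absolute value, such that
\[
\varphi(z^*)\ge U\quad\text{always},\qquad\text{and}\qquad \E\,\varphi(z)\le\rho\,\E f(S_z)+\Delta .
\]
Then for every $\zeta>0$ we can find a schedule of expected reward at least $(U-\Delta-\zeta)/\rho$, using $O(1+(dB/\zeta)^2)$ calls to the procedure and as many convex quadratic programs over $P$.
\end{lemma}
\begin{proof}
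We use follow-the-regularized-leader with the Euclidean regularizer~\cite[Section~2.3]{SS}. It chooses $z_i\in P$ from $\varphi_1,\dots,\varphi_{i-1}$ by solving a convex quadratic program. For every sequence of $T$ such functions, it guarantees
\[
\frac1T\sum_i\varphi_i(z_i)\ge\frac1T\sum_i\varphi_i(z^*)-O(dB/\sqrt T).
\]
Obtain $\varphi_i$ by calling the procedure on $z_i$, and choose $T$ so that the error is at most $\zeta$. Taking expectations gives $\frac{\rho}{T}\sum_i\E f(S_{z_i})+\Delta\ge U-\zeta$. Return the best of the $T$ schedules.
\end{proof}

We also use a simple identity. Let $G$ be continuously differentiable with $G(0)=0$, and draw $t\in[0,t^*]$ with density proportional to $e^t$. Since $(e^tG)'=e^t(G+G')$,
\begin{equation}\label{eq:integrate}
\E_t\big[G(t)+G'(t)\big]=\frac{G(t^*)}{1-e^{-t^*}}.
\end{equation}

\section{Submodular Scheduling of Nested Jobs}\label{sec:nested}
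We first define the rounding scheme on an arbitrary forest of blocks, since \cref{sec:general} needs this generality. We then prove \cref{thm:nested}.

\subsection{Offers and Shields}
A \emph{block forest} is a rooted forest whose nodes, called \emph{blocks}, are labeled by time ranges. The roots are disjoint, and the children of a block are disjoint subranges of it. Throughout, ``ancestor'' and ``descendant'' exclude the block itself.

Each block $b$ has a distribution $D_b$ over schedules inside $b$, and two thresholds $0\le\tau_b\le c_b\le1$. Independently, each block draws $C_b\sim D_b$ and a uniform $\xi_b\in[0,1)$. Its mode is
\[
\emph{offering}\text{ if }\xi_b<\tau_b,\qquad \emph{shielding}\text{ if }\tau_b\le\xi_b<c_b,\qquad \emph{idle}\text{ if }\xi_b\ge c_b .
\]
A block $u$ \emph{hides} a descendant $b$ if $u$ is not idle and some job of $C_u$ intersects $b$. A block is \emph{exposed} if no ancestor hides it. The \emph{output} $S$ is the union of $C_b$ over all exposed offering blocks. It is a schedule: two blocks are either disjoint, or one is an ancestor of the other and its jobs avoid the exposed descendant.

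We associate three sets with a block $b$.
\begin{itemize}
\item $Y_b$ is the output if all ancestors of $b$ are made idle and $b$ is made shielding.
\item $N_b$ is the part of the output contributed by descendants of $b$ if $b$ and all its ancestors are made idle.
\item $A_b$ is the union of $C_u$ over the offering ancestors $u$ of $b$.
\end{itemize}
The triple $(C_b,Y_b,N_b)$ is independent of $\xi_b$ and of the random choices of the ancestors. If the ancestors are made idle, the output is $Y_b\cup C_b$, $Y_b$, or $Y_b\cup N_b$ when $b$ is offering, shielding, or idle, respectively.

\begin{lemma}\label{lem:derivative}
Let the thresholds be continuously differentiable functions of $t$, with $\tau_b'\ge0\ge c_b'$, and let $G(t)=\E f(S)$. Then
\[
G'\ge\sum_b\E\Big[\one\{b\text{ exposed}\}\big(\tau_b'\,f(C_b\mid Y_b\cup A_b)-c_b'\,f(N_b\mid Y_b\cup A_b)\big)\Big].
\]
\end{lemma}
\begin{proof}
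Let $S_b^{\rm off},S_b^{\rm sh},S_b^{\rm idle}$ be the outputs when only the mode of $b$ is overridden. The modes have probabilities $\tau_b$, $c_b-\tau_b$ and $1-c_b$, independently across blocks. Hence
\[
G'=\sum_b\Big(\tau_b'\,\E\big[f(S_b^{\rm off})-f(S_b^{\rm sh})\big]-c_b'\,\E\big[f(S_b^{\rm idle})-f(S_b^{\rm sh})\big]\Big).
\]
Both differences are always nonnegative. If $b$ is exposed, then no ancestor of $b$ hides a descendant of $b$, so $S_b^{\rm off}=S_b^{\rm sh}\cup C_b$ and $S_b^{\rm idle}=S_b^{\rm sh}\cup N_b$. Finally, $S_b^{\rm sh}\subseteq Y_b\cup A_b$, and the claim follows by submodularity.
\end{proof}

The next lemma is our upper bound on the optimum. It allows marginal rewards to be measured against a different set in each block.

\begin{lemma}\label{lem:chain}
Let $X_b,X_b^+,O_b$ be sets of jobs such that $X_b=S$ for every root $b$, and $X_v=X_b^+$ for every child $v$ of $b$. Let $\mathcal T$ be a set of blocks containing all ancestors of every block with $O_b\ne\emptyset$. Then
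\[
f\Big(\bigcup_bO_b\Big)\le f(S)+\sum_{b\in\mathcal T}\big(f(X_b^+\mid X_b)+f(O_b\mid X_b^+)\big)+\sum_{b\notin\mathcal T}f(O_b\mid X_b).
\]
\end{lemma}
\begin{proof}
Let $\bar O_b$ be the union of the sets $O_v$ over $b$ and its descendants. If $b\notin\mathcal T$, then $\bar O_b=O_b$. If $b\in\mathcal T$, then \eqref{eq:switch} and subadditivity give
\[
f(\bar O_b\mid X_b)\le f(X_b^+\mid X_b)+f(O_b\mid X_b^+)+\sum_{v\text{ child of }b}f(\bar O_v\mid X_v).
\]
Apply this recursively to $f(\bigcup_bO_b)\le f(S)+\sum_{b\text{ root}}f(\bar O_b\mid S)$.
\end{proof}

\subsection{Choosing the Thresholds -- Proof of \cref{thm:nested}}
\thmnested*
\begin{proof}
The blocks are the distinct intervals occupied by jobs, ordered by containment. Let $\cJ_b$ be the set of jobs occupying exactly $b$. Let $P$ be the set of vectors $x\ge0$ that put mass at most $1$ on the jobs containing any point. We describe the procedure required by \cref{lem:regret} at a point $x\in P$.

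\paragraph{Thresholds.}
Put $x_b=\sum_{J\in\cJ_b}x_J$, and let $D_b$ choose the single job $J\in\cJ_b$ with probability $x_J/x_b$ (arbitrarily if $x_b=0$). Define
\[
a_b=1+\eps-\sum_{u\text{ ancestor of }b}x_u,\qquad \gamma_b=x_b/a_b,\qquad p_b=1-\gamma_b>0,\qquad \Lambda=\ln2 .
\]
Each block has a clock $\kappa_b(t)\in[0,\Lambda]$ for $t\in[0,\Lambda]$, and its thresholds are
\[
\tau_b=\gamma_b\kappa_b,\qquad c_b=\gamma_b\Lambda\,e^{p_b(\Lambda-\kappa_b)} .
\]
They satisfy $\tau_b\le c_b\le\Lambda<1$, because $(1-p)e^{p\Lambda}\le1$. A root has $\kappa_b=t$. For a child $v$ of $b$, writing $p=p_b$ and $\gamma=\gamma_b$, we set
\[
\kappa_v=\int_0^{\kappa_b}\frac{p\,d\kappa}{1-\gamma\Lambda e^{p(\Lambda-\kappa)}}=\ln\frac{e^{p\kappa_b}-\gamma\Lambda2^p}{1-\gamma\Lambda2^p}.
\]
We must check that $\kappa_v\le\Lambda$. It suffices to consider $\kappa_b=\Lambda$, where the claim is equivalent to $2^p(1+\gamma\Lambda)\le2$. This holds since $1+\gamma\Lambda\le e^{\gamma\Lambda}=2^{1-p}$.

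\paragraph{Growth of the reward.}
Here $b$ is exposed exactly when all its ancestors are idle, and then $A_b=\emptyset$. Since $\kappa_v'=\kappa_b'p_b/(1-c_b)$, induction gives
\[
\Pr[b\text{ exposed}]\cdot\kappa_b'=\prod_{u\text{ ancestor of }b}p_u=\frac{a_b}{1+\eps}.
\]
Also $\tau_b'=\gamma_b\kappa_b'$ and $-c_b'=p_bc_b\kappa_b'$, and $Y_b$ does not depend on $C_b$. So \cref{lem:derivative} yields
\begin{equation}\label{eq:nestedgrowth}
(1+\eps)G'\ge\sum_b\Big(\sum_{J\in\cJ_b}x_J\,\E f(\{J\}\mid Y_b)+(a_b-x_b)\,c_b\,\E f(N_b\mid Y_b)\Big).
\end{equation}

\paragraph{The affine bound.}
Draw $t$ as in \eqref{eq:integrate} with $t^*=\Lambda$, and run the scheme at time $t$. Let $X_b$ be the output with the ancestors of $b$ made idle, and let $X_b^+=Y_b\cup N_b$. Define
\[
\varphi(\hat x)=f(S)+\sum_b\Big(1-\sum_{J\supseteq b}\hat x_J\Big)f(X_b^+\mid X_b)+\sum_b\sum_{J\in\cJ_b}\hat x_J\,f(\{J\}\mid Y_b).
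\]
Apply \cref{lem:chain} with $O_b=O^*\cap\cJ_b$, and with $\mathcal T$ the set of all ancestors of blocks with $O_b\neq\emptyset$. No job of $O^*$ contains a block of $\mathcal T$, and $Y_b\subseteq X_b$. Hence $\varphi$ is at least $\OPT$ at the indicator vector of $O^*$.

On the other hand, $f(X_b^+\mid X_b)\le\one\{\xi_b<c_b\}f(N_b\mid Y_b)$. By \eqref{eq:nestedgrowth} and \eqref{eq:integrate},
\[
\E\,\varphi(x)\le(1+\eps)\,\E_t[G+G']=2(1+\eps)\,G(\Lambda).
\]
Let $S_x$ be an output of the scheme at time $\Lambda$. With $w=\max_Jf(\{J\})\le\OPT$, the coefficients of $\varphi$ are $O(n^2w)$. \Cref{lem:regret} with $\zeta=\eps w$ gives ratio $\frac{1-\eps}{2(1+\eps)}\ge\frac12-\eps$.
\end{proof}

\section{Submodular Scheduling of Arbitrary Jobs}\label{sec:general}
We now remove the nesting assumption. \Cref{sec:lp} sets up a linear program, and \cref{sec:borders} turns any of its points into a block forest. In this forest a draw may hide some children of a block and leave the others exposed, so \cref{sec:rounding} analyzes the scheme again with different thresholds. \Cref{sec:combine} puts the pieces together.

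We fix the constants
\[
\eps=10^{-5},\qquad k=1/\eps,\qquad R=\eps^{-3},\qquad \Gamma=R^{k-1},\qquad K=(\Gamma/\eps+1)/\eps .
\]

\subsection{Guessing the Weights}\label{sec:lp}
The algorithm tries every $V=2^i\max_Jf(\{J\})$ with $0\le i\le\lceil\log_2n\rceil$ and every offset $o\in\{0,\dots,k-1\}$, and returns the best schedule found. For each $V$ we have $f(\cJ)\le nV$. We analyze a value with $\OPT\le V\le2\,\OPT$.

\emph{Level} $\ell\ge1$ is the range of weights $(\lo_\ell,\hi_\ell]$, where
\[
\hi_\ell=VR^{\,o-(\ell-1)k},\qquad \lo_\ell=\hi_\ell/\Gamma,\qquad\text{so that}\quad\hi_{\ell+1}=\lo_\ell/R .
\]
We keep the $O(\log n)$ levels with $\hi_\ell>\eps V/n$. Levels of smaller index are \emph{heavier}.

For the analysis, order $O^*$ arbitrarily and let $w_J$ be the marginal reward of $J\in O^*$ with respect to the jobs before it. Then $w(O^*)=\OPT$, and $f(O)\ge w(O)$ for all $O\subseteq O^*$ by submodularity. Each number in $(0,V]$ lies in a gap $(\hi_{\ell+1},\lo_\ell]$ for exactly one offset. So for some offset, the jobs with weights in gaps have total weight at most $\eps\,\OPT$. The jobs below all kept levels and gaps weigh at most $\eps V$ in total. Fix this offset, and let $O^*_\ell$ be the set of jobs of $O^*$ whose weight lies in level $\ell$. Then
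\begin{equation}\label{eq:levels}
\sum_\ell w(O^*_\ell)\ge\OPT-2\eps V.
\end{equation}

The polytope $P$ has a variable $x_{J,\ell}\in[0,1]$ for each job $J$ and level $\ell$. It also has a variable $y_{\ell,b,C}\in[0,1]$ for each level $\ell$, each range $b\subseteq[0,2n)$ with integer endpoints, and each nonempty schedule $C$ of at most $K$ jobs inside $b$. Write
\[
a_{\ell,b}=1-\sum_{j<\ell}\ \sum_{J\supseteq b}x_{J,j}.
\]
The constraints are
\begin{align}
\sum_\ell\sum_{J\ni q}x_{J,\ell}&\le1&&\text{for every point }q,\label{lp:load}\\
\sum_\ell\sum_J\lo_\ell\,x_{J,\ell}&\le V,\label{lp:budget}\\
\sum_{C\ni J}y_{\ell,b,C}&=x_{J,\ell}&&\text{for all }\ell,b\text{ and }J\subseteq b,\label{lp:marg}\\
\sum_Cy_{\ell,b,C}&\le a_{\ell,b}+\frac1K\sum_{J\subseteq b}x_{J,\ell}&&\text{for all }\ell,b.\label{lp:cap}
\end{align}
The program has polynomial size, and \eqref{lp:load} implies $a_{\ell,b}\ge0$.

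The optimum defines a point $z^*=(x^*,y^*)\in P$. Let $x^*_{J,\ell}$ indicate $J\in O^*_\ell$. If $m$ jobs of $O^*_\ell$ lie inside $b$, split them into $\lceil m/K\rceil$ groups of size at most $K$, and let $y^*_{\ell,b,\cdot}$ indicate these groups. If $m\ge1$, then no heavier job of $O^*$ contains $b$, so $a_{\ell,b}=1$ and \eqref{lp:cap} holds. The other cases and constraints are immediate.

\subsection{Drawing the Borders}\label{sec:borders}
Let $Z_1\subseteq Z_2\subseteq\cdots$ be sets of integer \emph{borders} containing $0$ and $2n$. The blocks of level $\ell$ are the half-open ranges between consecutive borders of $Z_\ell$. They form a block forest, in which the children of a level-$\ell$ block are the level-$(\ell+1)$ blocks inside it. We call a pair $(J,\ell)$ \emph{cut} if $J$ lies in no block of level $\ell$.

\begin{lemma}\label{lem:borders}
Given $(x,y)\in P$, we can compute borders in polynomial time such that:
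\begin{enumerate}
\item[(i)] every block $b$ of level $\ell$ has $\sum_{J\subseteq b}x_{J,\ell}\le\Gamma/\eps+1$;
\item[(ii)] for every block $b$ of level $\ell$, the pairs $(J,j)$ with $j<\ell$ in which $J$ intersects $b$ but does not contain it have $x$-mass at most $\eps^2$;
\item[(iii)] $\sum_{(J,\ell)\text{ cut}}\hi_\ell\,x_{J,\ell}\le5\eps V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a measure of total mass $\mu$ on the integers and a threshold $\theta$, sweep from left to right. Place a border at the current point whenever the mass after the previous border, up to and including this point, exceeds $\theta$. This places at most $\mu/\theta$ borders and leaves mass at most $\theta$ strictly between consecutive ones.

Let $Z_0=\{0,2n\}$, and obtain $Z_\ell$ from $Z_{\ell-1}$ by two sweeps. The first has threshold $\Gamma/\eps$ and puts mass $x_{J,\ell}$ on the left endpoint of each $J$. This gives (i), since the jobs starting exactly at a border have mass at most $1$ by \eqref{lp:load}. The second has threshold $\eps^2$ and puts mass $\sum_{j<\ell}x_{J,j}$ on both endpoints of each $J$. This gives (ii), since each job in question has an endpoint in the interior of $b$.

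For (iii), a cut pair $(J,\ell)$ has a border in the interior of $J$ that was introduced at some level $j\le\ell$. Charge the pair to this border. By \eqref{lp:load}, a border introduced at level $j$ receives a total charge of at most $\hi_j$. Write $m_\ell=\sum_Jx_{J,\ell}$ and note that $\sum_{\ell>j}\hi_\ell\le2\lo_j/R$. The total charge is at most
\[
\sum_\ell\hi_\ell\Big(\frac{\eps\,m_\ell}{\Gamma}+\frac2{\eps^2}\sum_{j<\ell}m_j\Big)\le\Big(\eps+\frac4{\eps^2R}\Big)\sum_\ell\lo_\ell\,m_\ell\le5\eps V,
\]
where the last step uses \eqref{lp:budget}.
\end{proof}

For a block $b$ of level $\ell$, abbreviate $a_b=a_{\ell,b}$ and $y_{b,C}=y_{\ell,b,C}$. By \eqref{lp:cap} and (i), $\sum_Cy_{b,C}\le a_b+\eps$. So we may define
\[
D_b(C)=\frac{y_{b,C}}{a_b+\eps},
\]
with the remaining probability on the empty schedule. For an ancestor $u$ of $b$, let $p(u,b)$ be the probability that no job of $C_u$ intersects $b$. Let $\pi_b=\prod_up(u,b)$, where the product is over all ancestors.

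\begin{lemma}\label{lem:exposure}
Every block satisfies $\pi_b\ge(1-2\eps)(a_b+\eps)$.
\end{lemma}
\begin{proof}
Let $b$ have level $\ell$, and for $j\le\ell$ put
\[
q_j=1+\eps-\sum_{i<j}\ \sum_{J\cap b\ne\emptyset}x_{J,i}.
\]
By (ii), $q_j\ge q_\ell\ge a_b+\eps-\eps^2\ge(1-\eps)(a_b+\eps)>0$. Let $u$ be the ancestor of $b$ at level $j$. A job containing $u$ intersects $b$, so $a_u+\eps\ge q_j$. By \eqref{lp:marg} and a union bound, $1-p(u,b)\le(q_j-q_{j+1})/q_j$. The product telescopes to $\pi_b\ge q_\ell/q_1=q_\ell/(1+\eps)$, which implies the claim.
\end{proof}

\subsection{Rounding on the Forest}\label{sec:rounding}
We now give all blocks the same thresholds. For $t\in[0,t^*]$, let
\[
\tau=(1+\eta)t,\qquad c=e^{-t},\qquad\text{where}\quad\eta=\frac1{80},\quad t^*=\frac9{16}.
\]
At $t^*$ we have $\tau=0.56953\ldots$ and $c=0.56978\ldots$, so $\tau\le c$ throughout. We also have
\begin{equation}\label{eq:disc}
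(c+\tau-1)^2\le4\eta(1-c)\qquad\text{for all }t\in[0,t^*].
\end{equation}
Indeed, for $t>0$ the quotient $(c+\tau-1)^2/(1-c)$ equals $(1-c)\big(\frac{\tau}{1-c}-1\big)^2$. It is increasing, because $1-c$ is increasing and $\tau/(1-c)$ is increasing and at least $1$. At $t^*$ it is below $0.046<4\eta$.

There is a new difficulty. An exposed block can now have offering ancestors, and conditioning on exposure changes the distribution of their offers. We absorb this bias by enlarging the offers slightly in the upper bound. Define the offer $Q_u$ and the \emph{enlarged offer} $\tilde Q_u$ of a block $u$ by
\[
Q_u=\begin{cases}C_u&\text{if }\xi_u<\tau,\\ \emptyset&\text{otherwise,}\end{cases}
\qquad\qquad
\tilde Q_u=\begin{cases}C_u&\text{if }\xi_u<\tau+\eta,\\ \emptyset&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:bias}
Let $u$ be an ancestor of $b$, and let $g$ be a function on sets of jobs with $0\le g(C)\le g(\emptyset)$ for all $C$. Then
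\[
\E\big[\one\{u\text{ does not hide }b\}\,g(Q_u)\big]\ge p(u,b)\,\E\,g(\tilde Q_u).
\]
\end{lemma}
\begin{proof}
Write $p=p(u,b)$, $\sigma=\tau+\eta$ and $g_0=g(\emptyset)$. Let
\[
H=\E\big[\one\{\text{no job of }C_u\text{ intersects }b\}\,g(C_u)\big]\in[0,pg_0].
\]
The left side of the claim equals $(1-c)g_0+(c-\tau)pg_0+\tau H$. The right side is at most $p\,(g_0-\sigma pg_0+\sigma H)$. Their difference is therefore at least
\[
g_0\big(\sigma p^2-(1-c+\tau)p+1-c\big)+(\tau-\sigma p)H .
\]
This is affine in $H$, so it suffices to check the two extreme values. At $H=pg_0$ it equals $g_0(1-c)(1-p)\ge0$. At $H=0$ it is $g_0$ times a quadratic in $p$ with positive leading coefficient. The discriminant of this quadratic is $(c+\tau-1)^2-4\eta(1-c)$, which is nonpositive by \eqref{eq:disc}.
\end{proof}

Let $\tilde A_b$ be the union of $\tilde Q_u$ over the ancestors $u$ of $b$. Let $X_b$ be the union of $\tilde A_b$ and the output obtained when the ancestors of $b$ are made idle. Finally, let
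\[
X_b^+=\tilde A_b\cup\tilde Q_b\cup Y_b\cup N_b .
\]
Then $X_b=S$ at the roots and $X_v=X_b^+$ for every child $v$ of $b$, as \cref{lem:chain} requires.

\begin{lemma}\label{lem:growth}
For each block $b$, let $\hat C_b\sim D_b$ be a fresh independent sample. Then for all $t\in[0,t^*]$,
\[
G'\ge\sum_b\pi_b\,\Big(\E f(X_b^+\mid X_b)+\E f(\hat C_b\mid X_b^+)\Big).
\]
\end{lemma}
\begin{proof}
Fix $b$. For a deterministic set of jobs $A$, define
\[
h(A)=\E\big[(1+\eta)f(C_b\mid Y_b\cup A)+c\,f(N_b\mid Y_b\cup A)\big].
\]
This function is nonnegative and nonincreasing. The term of $b$ in \cref{lem:derivative} equals $\E[\one\{b\text{ exposed}\}\,h(A_b)]$. The ancestors are independent, and the indicator of exposure is a product over them. So we can apply \cref{lem:bias} to one ancestor at a time, conditioning on the others. This gives
\[
\E\big[\one\{b\text{ exposed}\}\,h(A_b)\big]\ge\pi_b\,\E\,h(\tilde A_b).
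\]

It remains to bound $\E\,h(\tilde A_b)$ from below. Put $Y=Y_b\cup\tilde A_b\subseteq X_b$. The set $X_b^+\setminus X_b$ is covered by $N_b$, which is needed only if $\xi_b<c$, and by $C_b$, which is needed only if $\tau\le\xi_b<\tau+\eta$. Since $\xi_b$ is independent of $(C_b,N_b,Y)$,
\[
\E f(X_b^+\mid X_b)\le c\,\E f(N_b\mid Y)+\eta\,\E f(C_b\mid Y).
\]
Next, $Y\cup N_b$ is the union of $\tilde A_b$ and the output with $b$ and its ancestors made idle. It is thus independent of $C_b$, and
\[
\E f(\hat C_b\mid X_b^+)\le\E f(\hat C_b\mid Y\cup N_b)=\E f(C_b\mid Y\cup N_b)\le\E f(C_b\mid Y).
\]
The right sides of the last two displays sum to $\E\,h(\tilde A_b)$.
\end{proof}

\subsection{Putting the Pieces Together -- Proof of \cref{thm:general}}\label{sec:combine}
\thmgeneral*
\begin{proof}
We apply \cref{lem:regret} to $P$ and $z^*$. Given $z=(x,y)\in P$, build the forest of \cref{lem:borders} and the distributions $D_b$. Let $S_z$ be an output of the scheme at time $t^*$. Separately, draw $t$ as in \eqref{eq:integrate} and run the scheme at time $t$, obtaining $S$ and the sets $X_b,X_b^+$. For $\hat z=(\hat x,\hat y)$, define
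\[
\varphi(\hat z)=f(S)+\sum_b\Big(a_b(\hat z)\,f(X_b^+\mid X_b)+\sum_C\hat y_{b,C}\,f(C\mid X_b^+)\Big)+\sum_{(J,\ell)\text{ cut}}\hi_\ell\,\hat x_{J,\ell}.
\]
The blocks and the cut pairs are those computed from $z$, so $\varphi$ is affine in $\hat z$. Its coefficients are at most $\mathrm{poly}(n)\cdot V$ in absolute value and can be computed with polynomially many queries.

\paragraph{The value at the optimum.}
For a block $b$ of level $\ell$, let $O_b$ be the set of jobs of $O^*_\ell$ inside $b$. Let $O=\bigcup_bO_b$. By \eqref{eq:levels},
\[
f(O)\ge w(O)\ge\OPT-2\eps V-\sum_{(J,\ell)\text{ cut}}\hi_\ell\,x^*_{J,\ell}.
\]
Let $\mathcal T$ consist of the blocks with $O_b\neq\emptyset$ and their ancestors. Each $b\in\mathcal T$ contains a job of $O^*$ of its own or a lighter level. Hence no heavier job of $O^*$ contains $b$, and $a_b(z^*)=1$. By subadditivity, $f(O_b\mid X_b^+)\le\sum_Cy^*_{b,C}f(C\mid X_b^+)$. All remaining terms of $\varphi(z^*)$ are nonnegative, so \cref{lem:chain} shows that always
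\[
\varphi(z^*)\ge\OPT-2\eps V.
\]

\paragraph{The value at the current point.}
We have $a_b\le a_b+\eps$ and $y_{b,C}=(a_b+\eps)D_b(C)$. By \cref{lem:exposure,lem:growth}, for fixed $t$ the sum over blocks in $\varphi(z)$ has expectation at most $G'(t)/(1-2\eps)$. Together with \cref{lem:borders}(iii) and \eqref{eq:integrate}, this gives
\[
\E\,\varphi(z)\le\frac{\E_t[G+G']}{1-2\eps}+5\eps V=\frac{\E f(S_z)}{(1-2\eps)(1-e^{-t^*})}+5\eps V.
\]

\paragraph{Conclusion.}
\Cref{lem:regret} with $\zeta=\eps V$ runs in polynomial time. Since $V\le2\,\OPT$ and $1-e^{-9/16}>0.4302$, it returns a schedule of expected reward at least
\[
(1-2\eps)(1-e^{-t^*})(\OPT-8\eps V)\ge0.4302\,(1-18\eps)\,\OPT\ge0.43\,\OPT.\qedhere
\]
\end{proof}

\section{A Lower Bound in the Value Oracle Model}\label{sec:lower}
We construct a random instance whose optimum is close to $1$. With few queries, its reward cannot be told apart from a fixed function under which every schedule is worth at most $0.5524$. Let $\delta=10^{-4}$ and $m=\lceil2\ln(1/\delta)/\delta\rceil$, and write $r_+=\max(r,0)$.

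\subsection{Two Gadgets}
Define, on $[0,1]^2$ and $[0,1]\times[0,\infty)$ respectively,
\begin{align*}
\Phi(y_1,y_2)&=(y_1+y_2)-\tfrac14(y_1+y_2)^2+\tfrac14\big(|y_1-y_2|-\delta\big)_+^2,\\
\Psi(x_1,x_2)&=1-\big(1-(x_1-\delta)_+\big)\,e^{-x_2-\min(x_1,\delta)} .
\end{align*}

\begin{lemma}\label{lem:gadgets}
Both gadgets vanish at the origin and take values in $[0,1]$. Substituting monotone submodular functions for their arguments gives a monotone submodular function.
\end{lemma}
\begin{proof}
We first show that all partial derivatives are nonnegative and nonincreasing in both arguments. We have $\partial_1\Phi=1-(y_1+y_2)/2+\psi(y_1-y_2)$, where $\psi$ is nondecreasing, $\frac12$-Lipschitz and zero at $0$. So $\partial_1\Phi$ is nonincreasing in both arguments and at least $1-\max(y_1,y_2)\ge0$. The case of $\partial_2\Phi$ is symmetric, and $\Phi(1,1)=1$. Next, $\Psi\le1$, and its derivatives $\partial_1\Psi=e^{-x_2-\min(x_1,\delta)}$ and $\partial_2\Psi=1-\Psi$ have the required properties.

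Now let $F$ be either gadget, and let $g$ be a pair of monotone submodular functions with values in its domain. For $A\subseteq B$ and a job $J$, the increments of $g$ caused by adding $J$ satisfy $d_A\ge d_B\ge0$ coordinatewise. Therefore
\[
F(g(A)+d_A)-F(g(A))\ge F(g(A)+d_B)-F(g(A))\ge F(g(B)+d_B)-F(g(B))\ge0.\qedhere
\]
\end{proof}

\subsection{The Instance}
For a large even $N$, take a complete $N$-ary tree of height $30$. Assign time ranges so that the children of each node partition its range. Each leaf has one \emph{leaf job} occupying its range. Each node other than the root has $m$ \emph{cover jobs} occupying its range. Any two jobs are nested or disjoint, and $n=\Theta(N^{30})$.

The hidden choices are all independent and uniform. The children of each internal node are grouped into fixed pairs. In each pair, one child is declared \emph{open} and the other \emph{closed}. In addition, each node other than the root \emph{marks} one of its cover jobs.

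We define functions $g_v$ from the leaves up. For a leaf $v$, $g_v(A)$ indicates whether its leaf job belongs to $A$. For an internal node $u$, let
\[
g_u(A)=\tfrac{11}{20}\,\Phi(y_1,y_2)+\tfrac9{20}\min\big(1-\delta,\Psi(x_1,x_2)\big),
\]
where
\begin{itemize}
\item $y_1$ and $y_2$ are the averages of $g_v(A)$ over the open and the closed children of $u$, respectively;
\item $x_1$ is $2/N$ times the number of marked cover jobs of closed children of $u$ that belong to $A$;
\item $x_2$ is $2/N$ times the number of all other cover jobs of children of $u$ that belong to $A$.
\end{itemize}
The reward is $f=g_{\rm root}$. By \cref{lem:gadgets}, and since truncation at a constant preserves monotone submodularity, $f$ is monotone submodular with values in $[0,1]$ and $f(\emptyset)=0$.

We compare $f$ with a function $\bar f=\bar g_{\rm root}$ that does not depend on the hidden choices. At a leaf, $\bar g_v=g_v$. At an internal node,
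\[
\bar g_u(A)=\tfrac{11}{20}(2y-y^2)+\tfrac9{20}\min\big(1-\delta,1-e^{-x}\big),
\]
where $y$ is the average of $\bar g_v(A)$ over all children, and $x=x_1+x_2$.

\begin{lemma}\label{lem:gap}
Always $\OPT\ge1-2\delta$, whereas every schedule $S$ has $\bar f(S)\le0.5524$.
\end{lemma}
\begin{proof}
Starting at the root, take the marked cover job of each closed child and recurse into each open child. On reaching a leaf, take its leaf job. This is a schedule. We have $\Psi(1,0)\ge1-\delta$ and $\Phi(\beta,0)\ge\beta-\delta/2$. So if the open children have value at least $1-2\delta$, their parent has value at least
\[
\tfrac{11}{20}\big(1-\tfrac52\delta\big)+\tfrac9{20}(1-\delta)\ge1-2\delta .
\]

For the second claim, let $\alpha_j$ be the maximum of $\bar g_u$ over schedules, for $u$ at height $j$. Suppose a schedule has a cover job at a fraction $s$ of the children of $u$. It has only one at each such child, and that child contributes $0$ to $y$. Hence $x=2s$ and $y\le(1-s)\alpha_{j-1}$. We use the two linear bounds
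\[
2y-y^2\le\tfrac19+\tfrac43y,\qquad 1-e^{-x}\le0.191+0.45x .
\]
The first is $(y-\frac13)^2\ge0$. The second follows from the tangent at $e^{-x}=0.45$. They give
\[
\alpha_j\le\max_{0\le s\le1}\Big(0.1471+(1-s)\tfrac{11}{15}\alpha_{j-1}+0.405\,s\Big)=0.1471+\max\big(\tfrac{11}{15}\alpha_{j-1},\,0.405\big).
\]
Since $\alpha_0=1$, induction yields $\alpha_j\le0.5523+(11/15)^j$. Finally, $(11/15)^{30}<10^{-4}$.
\end{proof}

\begin{lemma}\label{lem:hidden}
For every fixed $A\subseteq\cJ$, we have $\Pr[f(A)\ne\bar f(A)]\le3n\,e^{-\delta^2N/8}$.
\end{lemma}
\begin{proof}
At each internal node $u$ we consider two bad events. The first is that the averages of the deterministic numbers $\bar g_v(A)$ over the open and the closed children differ by more than $\delta$. This difference is a sum of $N/2$ independent centered terms, each at most $2/N$ in absolute value. By Hoeffding's inequality, the event has probability at most $2e^{-\delta^2N/4}$.

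The second is that $x\le\ln(1/\delta)$ and $x_1>\delta$. The number $x$ is deterministic. The number $x_1$ is at most $2/N$ times the number of children whose marked job belongs to $A$. This upper bound is a sum of $N$ independent terms in $[0,2/N]$, and its mean is $x/m\le\delta/2$ when $x\le\ln(1/\delta)$. So the event has probability at most $e^{-\delta^2N/8}$.

If no bad event occurs, then $g_u(A)=\bar g_u(A)$ at every node, by induction on the height. Indeed, $|y_1-y_2|\le\delta$ gives $\Phi(y_1,y_2)=2y-y^2$. If $x\le\ln(1/\delta)$, then $x_1\le\delta$ and $\Psi=1-e^{-x}$. Otherwise $\Psi\ge1-e^{-x}>1-\delta$, and both minima equal $1-\delta$. A union bound over the nodes finishes the proof.
\end{proof}

\subsection{Proof of \cref{thm:lower}}
\thmlower*
\begin{proof}
Choose $c_0$ so that the algorithm makes at most $e^{\delta^2N/16}$ queries on our instances. Fix its random bits and run it with the oracle $\bar f$. Its queries and its output $S$ do not depend on the hidden choices. By \cref{lem:hidden}, $f$ agrees with $\bar f$ on all these sets with probability $1-o(1)$ as $N\to\infty$. In that case the algorithm behaves identically with the oracle $f$, and $f(S)\le0.5524$ by \cref{lem:gap}.

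Since $f\le1$, the expected reward over the random bits and the hidden choices is at most $0.5524+o(1)$. For large $N$ this is less than $0.553\,(1-2\delta)$. Hence, for some outcome of the hidden choices, the expected reward is less than $0.553\,\OPT$.
\end{proof}

\end{document}
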